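\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotically optimal universal hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph is universal for a family if it has a subgraph isomorphic to each member. For the family of $n$-vertex $r$-uniform hypergraphs with maximum degree at most $D \ge 3$, the smallest possible number of edges is known to be of order $n^{r-r/D}$. We determine it asymptotically whenever $D > r \ge 2$: it equals $(\gamma_D^{r/D}/r! + o(1))\, n^{r-r/D}$ for an explicit constant $\gamma_D < e$. If the universal hypergraph must have exactly $n$ vertices, the same formula holds with $e$ in place of $\gamma_D$. Both results are new already for graphs, and the upper bounds hold for all $r \ge 2$ and $D \ge 3$.

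The construction is a random sparsification of a blowup of a layered random graph. The main tool is a tail bound for approximate containment, which applies at the first moment threshold and is strong enough for a union bound over the whole family.
\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph ($r$-graph) $\Gamma$ is \emph{$\cH$-universal} if each member of the family $\cH$ is isomorphic to a subgraph of $\Gamma$. We consider the family $\cH^{(r)}(D,n)$ of $n$-vertex $r$-graphs with maximum degree at most $D$. Let $u_r(D,n)$ be the smallest number of edges in an $\cH^{(r)}(D,n)$-universal $r$-graph, and let $u^*_r(D,n)$ be the same minimum over $r$-graphs with exactly $n$ vertices.

The problem of estimating $u_2(D,n)$ goes back to Alon, Capalbo, Kohayakawa, R\"odl, Ruci\'nski, and Szemer\'edi \cite{ackrrs00,ackrrs01}. A counting argument gives $u_r(D,n) = \Omega(n^{r-r/D})$, and for graphs this was matched by Alon and Capalbo \cite{ac07,ac08}. Hypergraphs were studied by Parczyk and Person \cite{pp16} and by Hetterich, Parczyk, and Person \cite{hpp16}, who found the order of $u_r(D,n)$ when $r$ is even, $r \mid D$, or $D = 2$. Nenadov \cite{nenadov24} proved $u_r(D,n) = O(n^{r-r/D}\log^{r/D} n)$ in general. Very recently, Chen, Hou, and Liu \cite{chl26} removed the logarithm. Their work on bounded density, which settles a conjecture from \cite{adjmns}, gives $u^*_r(D,n) = O(n^{r-r/D})$ whenever $D > r/(r-1)$.

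These results leave a gap of a constant factor, depending on $r$ and $D$, even for cubic graphs. We close it for all $D > r$. Let $\theta_D$ be the unique solution of $\theta = 1 - e^{-D\theta}$ in $(0,1)$, and set
$$
  \gamma_D = \theta_D^{1-D} e^{1 - D(1-\theta_D)}.
$$

\begin{theorem} \label{thm:main}
For all fixed $r \ge 2$ and $D \ge 3$, as $n \to \infty$,
$$
  u_r(D,n) \le \Bigl( \frac{\gamma_D^{r/D}}{r!} + o(1) \Bigr) n^{r-r/D}
  \qquad \text{and} \qquad
  u^*_r(D,n) \le \Bigl( \frac{e^{r/D}}{r!} + o(1) \Bigr) n^{r-r/D}.
$$
If $D > r$, then both bounds hold with equality.
\end{theorem}

In particular, this settles the graph case for every $D \ge 3$. For example, $u_2(3,n)/n^{4/3}$ tends to $0.938\ldots$, while $u^*_2(3,n)/n^{4/3}$ tends to $0.973\ldots$. An optimal $n$-vertex universal graph has edge density $(1+o(1))(e/n)^{2/D}$. Zhukovskii \cite{zhukovskii25} showed that this is the sharp threshold for $G(n,p)$ to contain \emph{one} typical $D$-regular graph. Thus a suitable graph of the same density contains \emph{all} of them. For $3 \le D \le r$ we do not prove a matching lower bound, but the constants in Theorem \ref{thm:main} are within a factor of $(e\sqrt{D})^{r/D}$ of the truth.

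Since we work at the first moment threshold, we can afford to lose only a factor of $e^{o(n)}$ in the number of embeddings. As in \cite{ac07,nenadov24}, we label the vertices of a given $H$ by words, one letter at a time, and then take a blowup. However, we do not decompose $H$ into forest-like pieces. Instead, the words are the vertices of a \emph{layered random graph} $G$, which treats all edges at a vertex alike (Lemma \ref{lemma:layered}). The graph $G$ is too dense by a small power of $n$, but it admits correspondingly many labellings. We spend this surplus by sparsifying the blowup at random. Every $H$ can then still be embedded up to $n^{0.9}$ defects, which we repair using a few vertices of larger degree. The tool behind the sparsification is a general one, and we state it next.

\subsection{Tail bound for approximate containment}

There are $n^{\Theta(n)}$ hypergraphs to embed, so a union bound requires a very small failure probability. The following lemma obtains one from a crude second moment estimate, provided that a few elements are allowed to be missing.

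\begin{lemma} \label{lemma:tail}
Let $q, \eps, R, \ell > 0$, and let $W$ contain each element $x$ of a finite set $\Omega$ independently, with probability $q_x \ge q$. Let $\mu$ be a probability distribution on subsets of $\Omega$ of size at most $k$, and suppose that independent $S, S' \sim \mu$ satisfy
$$
  \E \Bigl[ \prod_{x \in S \cap S'} \frac{e^{\eps}}{q_x} \Bigr] \le e^R.
$$
Then the probability that $|S \setminus W| \ge \ell$ for every $S$ in the support of $\mu$ is at most $2q^{-k} e^{-\eps \ell^2/(8R)}$.
\end{lemma}

The proof combines two known ideas. One is the planted model, as used by Mossel, Niles-Weed, Sun, and Zadik \cite{mnsz22} in their proof of the spread lemma. The other is Talagrand's way of deducing lower tail bounds from a small overlap, familiar from spin glasses and polymers (see, e.g., \cite{ch02}). A union bound over all targets was also used recently by Campos, Morris, Morris, and Riordan \cite{cmmr26}, who proved that $G(n,p)$ is with high probability $\cH^{(2)}(D,n)$-universal for $p \ge n^{-2/(D+2)+\eps}$. They rely on a theorem of Campos and Cheng (see \cite[Theorem 2.1]{cmmr26}), which gives exact containment but loses a polylogarithmic factor in the density. Lemma \ref{lemma:tail} loses only $e^\eps$.

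\paragraph{Notation.} Throughout, $r \ge 2$ and $D \ge 3$ are fixed, $\Delta = D(r-1)$, and logarithms are natural. The \emph{shadow} of $H$ is the graph formed by all pairs contained in a hyperedge. For $H \in \cH^{(r)}(D,n)$ it has maximum degree at most $\Delta$. The \emph{deficiency} of a graph $J$ with maximum degree at most $\Delta$ is
$$
  d(J) = \Delta v(J) - 2e(J) = \sum_{u \in V(J)} (\Delta - \deg_J(u)).
$$

\section{Decomposition lemmas}

A random host fails to contain $H$ at the first moment threshold if $H$ has many small dense subgraphs, or exponentially many automorphisms. The two lemmas in this section prepare for these two obstacles.

\begin{lemma} \label{lemma:contract}
Let $F$ be a graph with maximum degree at most $\Delta$, and let $k \ge 2$. There is a partition of $V(F)$ into parts of size at most $\Delta k$ such that the multigraph obtained by contracting the parts and deleting loops has the following properties. Its maximum degree is at most $\Delta$, every part of degree $\Delta$ is a singleton, and every set $S$ of its vertices with $1 \le |S| \le k$ spans at most $\Delta(|S|-1)/2$ edges.
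\end{lemma}
\begin{proof}
Start with singletons, and contract a set $S$ violating the last condition for as long as one exists. The new vertex $w$ satisfies
$$
  \Delta - \deg(w) = \Delta - \sum_{u \in S} \deg(u) + 2e(S) \ge 1 + \sum_{u \in S} (\Delta - \deg(u)).
$$
By induction, a part formed by $j$ contractions has degree at most $\Delta - j$. Hence $j \le \Delta$, and the part has at most $\Delta k$ vertices.
\end{proof}

The next lemma says that a subgraph of the shadow can have many symmetries only if it has large deficiency or contains many cycles from a fixed family.

\begin{lemma} \label{lemma:cycles}
For every $\eps > 0$ there is $C = C(r,D,\eps)$ such that the following holds for large $n$. Let $F$ be the shadow of some $H \in \cH^{(r)}(D,n)$. There is a family $\cC$ of vertex-disjoint cycles in $F$, each of length at most $\sqrt{\log n}$, such that:
\begin{enumerate}[(C1)]
  \item \label{C:matching} The edges of these cycles which lie inside any one hyperedge form a matching.
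\end{enumerate}
Moreover, let $J \subseteq F$ be a connected subgraph with $v \ge 2$ vertices, let $c(J)$ be the number of cycles of $\cC$ which are subgraphs of $J$, and put $\iota = c(J) + d(J)$. Then:
\begin{enumerate}[(C1)]
  \setcounter{enumi}{1}
  \item \label{C:meet} At most $\iota$ cycles of $\cC$ meet $V(J)$.
  \item \label{C:medium} If $v \le \log^2 n$, then $\iota \ge v/(C \log v)$.
  \item \label{C:aut} There are at most $n e^{\eps v} C^{\iota}$ injective homomorphisms $J \to F$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{Berge cycle} of length $\ell \ge 2$ consists of distinct vertices $u_1, \ldots, u_\ell$ and distinct hyperedges $h_1, \ldots, h_\ell$ with $u_i, u_{i+1} \in h_i$, indices taken modulo $\ell$. Call a vertex \emph{full} if it has degree $\Delta$ in $F$. A full vertex lies in exactly $D$ hyperedges, and no two of them share another vertex. Thus a Berge cycle on full vertices has length at least three and gives a cycle $u_1 \ldots u_\ell$ in $F$, in which $u_iu_{i+1}$ lies in no hyperedge other than $h_i$.

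Repeatedly choose a shortest Berge cycle on full vertices which is vertex-disjoint from those chosen before, as long as there is one of length at most $\sqrt{\log n}$. Let $\cC$ be the corresponding cycles in $F$. A hyperedge contains at most one edge of each of them, which gives \ref{C:matching}. A cycle which meets $V(J)$ but is not a subgraph of $J$ contains a vertex of $J$ with degree less than $\Delta$ in $J$. This gives \ref{C:meet}.

For $1 \le \lambda \le \sqrt{\log n}$, let $R_\lambda$ be the set of vertices of $J$ which have degree less than $\Delta$ in $J$ or lie on a cycle of $\cC$ of length at most $\lambda$. Then $|R_\lambda| \le 2\lambda\iota$. By the greedy choice, no Berge cycle of length at most $\lambda$ has all its vertices in $V(J) \setminus R_\lambda$.

To prove \ref{C:medium}, let $\lambda = \lceil C_0 \log v \rceil$ for a large constant $C_0$, and let $U = V(J) \setminus R_\lambda$. Every hyperedge meeting $U$ lies inside $V(J)$. So the incidence graph between $U$ and these hyperedges has $D|U|$ edges and at most $v + Dv/r \le 5Dv/6$ vertices. A graph with $k$ vertices and at least $1.1k$ edges has a cycle of length $O(\log k)$ \cite{ahl02}. If $|U| \ge 11v/12$, this yields a Berge cycle of length at most $\lambda$ on $U$, which is impossible. Therefore $2\lambda\iota \ge v/12$.

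To prove \ref{C:aut}, let $\rho$ be a large even constant. Call $u \in V(J)$ \emph{plain} if its distance in $J$ from $R_{20\rho}$ exceeds $8\rho$. Only $O_\rho(\iota)$ vertices are not plain. Let $X$ be the ball of radius $8\rho$ around a plain vertex $u$, which is the same in $J$ and in $F$. The incidence graph between $X$ and the hyperedges meeting $X$ has radius at most $16\rho+1$ and no cycle of length at most $40\rho$, so it is a tree. Hence $F[X]$ is a ball in the infinite tree of $r$-cliques with $D$ cliques at each vertex. In particular, shortest paths in $F[X]$ are unique.

Let $A \subseteq V(J)$ be a maximal set with pairwise distances in $J$ greater than $\rho$, and let $A^+$ consist of $A$ and all vertices which are not plain. The balls of radius $\rho/2$ around plain vertices of $A$ are disjoint and have size at least $2^{\rho/2}$, so $|A^+| \le 2^{-\rho/2} v + O_\rho(\iota)$. Every vertex of the connected graph $J$ is within distance $\rho$ of $A$. Thus $A^+$ can be ordered so that each vertex after the first is within distance $2\rho+1$ of an earlier one. Consequently, an injective homomorphism $\sigma \colon J \to F$ has at most $n\Delta^{(2\rho+2)|A^+|}$ possible restrictions to $A^+$. This is at most $ne^{\eps v}C^\iota$ if $\rho$, and then $C$, is large enough.

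It remains to see that the restriction determines $\sigma(u)$ for every plain $u$. Take two vertices at distance $\rho+1$ from $u$ in different components of $F[X] - u$, and vertices $a_1, a_2 \in A$ within distance $\rho$ of them. There is a unique shortest path from $a_1$ to $a_2$ in $F$. It has length at most $4\rho+2$ and passes through $u$. All vertices of $X$ have degree $\Delta$ in $J$, so $\sigma$ maps $F[X]$ isomorphically onto the ball of radius $8\rho$ around $\sigma(u)$. Hence $\sigma(u)$ lies at a known position on the unique shortest path from $\sigma(a_1)$ to $\sigma(a_2)$.
\end{proof}

\section{Approximate containment}

We now prove Lemma \ref{lemma:tail}, using the convex distance inequality in the following form.

\begin{theorem}[Talagrand \cite{talagrand95}] \label{thm:talagrand}
Let $W$ contain the elements of a finite set $\Omega$ independently, let $\mathcal{A}$ and $\mathcal{B}$ be families of subsets of $\Omega$, and let $t > 0$. Suppose that for each $A \in \mathcal{A}$ there is a non-zero $a \in [0,\infty)^\Omega$ with $\sum_{x \in A \triangle B} a_x \ge t\|a\|_2$ for all $B \in \mathcal{B}$. Then $\Pr[W \in \mathcal{A}] \Pr[W \in \mathcal{B}] \le e^{-t^2/4}$.
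\end{theorem}

\begin{proof}[Proof of Lemma \ref{lemma:tail}]
Write $q_S = \prod_{x \in S} q_x$ and $Z(W) = \sum_{S \subseteq W} \mu(S)/q_S$. Then $\E[Z(W)] = 1$ and $Z(W) \le q^{-k}$. If $Z(W) > 0$, then $\mu_W(S) = \mu(S)/(q_S Z(W))$ defines a probability distribution on subsets of $W$.

Let $\E^*$ refer to the following experiment: choose $W$ with its probability multiplied by $Z(W)$, and then choose $S$ and $S'$ independently from $\mu_W$. We have
$$
  \E^*\bigl[ Z(W) e^{\eps|S \cap S'|} \bigr] = \sum_{S,S'} \mu(S)\mu(S') e^{\eps|S \cap S'|} \frac{q_{S \cup S'}}{q_S q_{S'}} \le e^R.
$$
By Jensen's inequality, $\E^*[\log Z(W)] + \eps \E^*|S \cap S'| \le R$. Also $\E^*[\log Z(W)] = \E[Z(W) \log Z(W)] \ge 0$ by convexity. Let $a_x(W)$ be the probability that a sample from $\mu_W$ contains $x$. Then
$$
  \E^* \|a(W)\|_2^2 = \E^*|S \cap S'| \le R/\eps.
$$
Let $\mathcal{A}$ be the family of sets $A$ with $Z(A) > 0$ and $\|a(A)\|_2^2 \le 2R/\eps$. It has probability at least $1/2$ in the modified experiment, so $\Pr[W \in \mathcal{A}] \ge q^k/2$.

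Let $\mathcal{B}$ be the family of sets $B$ with $|S \setminus B| \ge \ell$ for every $S$ in the support of $\mu$, which we may assume is non-empty. For $A \in \mathcal{A}$ and $B \in \mathcal{B}$,
$$
  \sum_{x \in A \setminus B} a_x(A) = \sum_S \mu_A(S) |S \setminus B| \ge \ell.
$$
The lemma follows from Theorem \ref{thm:talagrand} with $t = \ell\sqrt{\eps/(2R)}$.
\end{proof}

\section{A layered random graph}

Fix integers $L \ge 2$ and $T \ge 1000L$, let $m \to \infty$, and put
$$
  N = m^T, \qquad \pi = m^{-(1-1/T)/\Delta}, \qquad p = \pi^{2(T-1)}, \qquad K = Np^{\Delta/2} = m^{2-1/T}.
$$
In a random graph with $N$ vertices and density $p$, a $\Delta$-regular graph is expected to have about $K$ homomorphisms per vertex. Property \ref{G:entropy} below realises this count for every graph. All error terms in this section are uniform in $F$.

\begin{lemma} \label{lemma:layered}
There are a graph $G$ with $N$ vertices and a set $E_0 \subseteq E(G)$ such that:
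\begin{enumerate}[(G1)]
  \item \label{G:cliques} $G$ has at most $(1+o(1))N^r p^{\binom r2}/r!$ cliques of size $r$. The cliques of size less than $r$, together with the cliques of size $r$ containing an edge of $E_0$, number at most $N^{r-0.001}p^{\binom r2}$.
\end{enumerate}
Moreover, every graph $F$ with maximum degree at most $\Delta$ has a spanning subgraph $F'$ and a random homomorphism $\psi \colon F' \to G$, always taking equal values at the two ends of each edge in $E(F) \setminus E(F')$, such that:
\begin{enumerate}[(G1)]
  \setcounter{enumi}{1}
  \item \label{G:local} There is a graph $\Lambda$ on $V(F)$ with maximum degree $O(1)$ such that $\psi|_U$ and $\psi|_{U'}$ are independent whenever $U$ and $U'$ are disjoint and no edge of $\Lambda$ joins them.
  \item \label{G:uniform} $\Pr[\psi(v) = x] = (1 \pm m^{-1/(4T)})/N$ for all $v \in V(F)$ and $x \in V(G)$.
  \item \label{G:entropy} If all vertices of $U$ have degree $\Delta$ in $F'$, then $\psi|_U$ equals any given map with probability at most $((1+o(1))/K)^{|U|}$.
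  \item \label{G:dense} If $J \subseteq F'$ is connected, $v(J) \le L$, and $d(J) \le \Delta$, then $\psi$ always maps $E(J)$ into $E_0$.
  \item \label{G:edges} For every $uv \in E(F')$, $f \in E(G) \setminus E_0$, and $Y \subseteq V(G)$ with $|Y| \le N^{0.92}$,
  $$
    \Pr[\psi(uv) = f] \le N^{-1.3} \qquad \text{and} \qquad \Pr[\psi(uv) \in E(G[Y]) \setminus E_0] \le |Y| N^{-1.003}.
  $$
\end{enumerate}
\end{lemma}

The proof uses two concentration inequalities.

\begin{theorem}[Kim and Vu \cite{kv00}] \label{thm:kimvu}
Let $P$ be a multilinear polynomial of degree at most $k$, with non-negative coefficients, in $M$ independent Bernoulli variables. Let $E'$ be the maximum of $\E[\partial_A P]$ over non-empty sets $A$ of variables, and let $E = \max\{\E[P], E'\}$. For $\lambda > 1$, we have $|P - \E[P]| = O_k(\lambda^k \sqrt{EE'})$ with probability $1 - O_k(e^{-\lambda}M^{k-1})$.
\end{theorem}

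\begin{theorem}[Matrix Bernstein inequality \cite{tropp12}] \label{thm:bernstein}
Let $X_i$ be independent symmetric random matrices of order at most $N$ with $\E[X_i] = 0$, $\|X_i\| \le \rho$, and $\|\sum_i \E[X_i^2]\| \le \nu$. Then $\Pr[\|\sum_i X_i\| \ge u] \le 2N e^{-u^2/(2\nu + 2\rho u/3)}$ for all $u > 0$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lemma:layered}]
Consider words over $[m]$ of length between $1$ and $T$, and write $x_{\le t}$ for the prefix of $x$ of length $t$. \emph{Link} each pair of words whose lengths differ by one, independently with probability $\pi$. Let $G_t$ be the graph on $[m]^t$ in which $x$ and $y$ are adjacent if their first letters differ and, for all $2 \le i \le t$, the word $x_{\le i}$ is linked to $y_{\le i-1}$ and $y_{\le i}$ is linked to $x_{\le i-1}$. Set $G = G_T$. We use three properties of the links, \eqref{eq:extension}, \eqref{eq:norm}, and \eqref{eq:poly}. Each holds with high probability and does not depend on $F$, and we fix links satisfying all three.

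\paragraph{Counting.} Since $m\pi^\Delta = m^{1/T}$, Chernoff's inequality gives the following. For every $2 \le t \le T$, every word $y$ of length $t-1$, and every set of $j \le \Delta$ words of length $t \pm 1$,
\begin{equation} \label{eq:extension}
  \bigl|\{z \in [m] \colon yz \text{ is linked to all } j \text{ words}\}\bigr| = (1 \pm m^{-1/(3T)})\, m\pi^j.
\end{equation}
Call a homomorphism into $G$ \emph{proper} if all vertices receive different first letters. Choosing the letters one layer at a time, we see that a fixed graph $J$ with maximum degree at most $\Delta$ has
\begin{equation} \label{eq:count}
  (1+o(1))N^{v(J)}p^{e(J)} = (1+o(1))N^{d(J)/\Delta}K^{2e(J)/\Delta}
\end{equation}
proper homomorphisms into $G$.

Next, let us extend a given edge $xx'$ to an $r$-clique. For $t \ge 2$, the prefix of length $t$ of a new word must be linked to the prefixes of length $t-1$ of the other $r-1$ words. If $t < T$, it must also be linked to $x_{\le t+1}$ and $x'_{\le t+1}$. As $r+1 \le \Delta$, by \eqref{eq:extension} the number of extensions is at most
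\begin{equation} \label{eq:edge_cliques}
  (1+o(1))N^{r-2}\pi^{(r-2)((r+1)(T-1)-2)} \le 2mN^{r-2}p^{\binom r2 - 1}.
\end{equation}
In the same way, $G_t$ has maximum degree at most $m^2\kappa^t$, where $\kappa = m\pi^2 \ge m^{1/3}$.

\paragraph{Small sets.} Let $A_t$ be the adjacency matrix of $G_t$, let $\mathbf{J}_k$ be the all-ones matrix of order $k$, and put $B_t = A_t - \pi^2 A_{t-1} \otimes \mathbf{J}_m$. Given $G_{t-1}$, the matrix $B_t$ is a sum of independent centred matrices of norm at most $m$, one for each edge $yy'$ of $G_{t-1}$. The square of such a summand is supported on the two diagonal blocks indexed by $y$ and $y'$. If $G_{t-1}$ obeys the degree bound, then Theorem \ref{thm:bernstein} applies with $\nu = m^4\kappa^{t-1}$. So with high probability
\begin{equation} \label{eq:norm}
  \|B_t\| \le m^2\kappa^{(t-1)/2}\log N \qquad \text{for all } 2 \le t \le T.
\end{equation}
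With $t_0 = \lceil T/25 \rceil$, write
$$
  A_T = \pi^{2(T-t_0)} A_{t_0} \otimes \mathbf{J}_{m^{T-t_0}} + \sum_{t > t_0} \pi^{2(T-t)} B_t \otimes \mathbf{J}_{m^{T-t}}.
$$
The entries of the first matrix are at most $N^{0.04}p$. As $Np = m\kappa^{T-1}$, each term of the sum has norm at most $Np \cdot mN^{-1/150}\log N$. Since $m \le N^{0.0005}$, we conclude that
\begin{equation} \label{eq:small_sets}
  e(G[Y]) \le |Y|N^{0.995}p \qquad \text{whenever } |Y| \le N^{0.92}.
\end{equation}

\paragraph{The homomorphism $\psi$.} Apply Lemma \ref{lemma:contract} to $F$ with $k = 2T$. Let $F'$ consist of the edges joining different parts, and let $\bar F$ be the simple graph underlying the contracted multigraph. We define $\psi$ on $\bar F$, and each vertex of $F$ inherits the value of its part.

Call two vertices of $\bar F$ \emph{close} if their distance is at most $2T+1$, and split $V(\bar F)$ into $O(1)$ classes without close pairs. Going through the classes in turn, give each vertex a first letter chosen uniformly among those not yet given to a vertex close to it. By symmetry, on any set of pairwise close vertices the first letters form a uniformly random injection. Then, for $t = 2, \ldots, T$, each vertex $u$ independently chooses its $t$-th letter uniformly, subject to $\psi(u)_{\le t}$ being linked to $\psi(u')_{\le t-1}$ for every neighbour $u'$. By \eqref{eq:extension} it has $(1 \pm m^{-1/(3T)})m\pi^{\deg(u)}$ options. The result is a homomorphism into $G$.

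If each vertex uses its own source of randomness, then $\psi(u)$ depends only on sources within bounded distance of $u$. As the parts have bounded size, \ref{G:local} follows. A vertex of degree $\Delta$ in $F'$ forms a part on its own, and $K = m(m\pi^\Delta)^{T-1}$. Thus \ref{G:entropy} follows by multiplying conditional probabilities.

\paragraph{Uniformity.} Fix $v \in V(\bar F)$ and $x \in V(G)$. For $u$ within distance $T-1$ of $v$, let $h(u) = T - \mathrm{dist}(u,v)$. Let $I$ be the set of triples $(u,u',t)$ with $uu' \in E(\bar F)$ and $2 \le t \le h(u)$. Note that $h(u') \ge t-1$ for each of them. Writing $\xi$ for the indicator of a link, set
$$
  P = m^{-\sum_{u \ne v} h(u)}\, \pi^{-|I|} \sum_a \prod_{(u,u',t) \in I} \xi\bigl(a(u)_{\le t}, a(u')_{\le t-1}\bigr).
$$
Here $a$ ranges over assignments of words $a(u) \in [m]^{h(u)}$ with distinct first letters and $a(v) = x$. Summing over the possible values of the prefixes $\psi(u)_{\le h(u)}$ gives
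$$
  \Pr[\psi(v) = x] = \bigl(1 + O(m^{-1/(3T)})\bigr)P/N.
$$

Now regard $P$ as a polynomial in the random links. The links in each product are distinct, so $P$ is multilinear and $\E[P] = 1 - O(1/m)$. Let $A$ be a non-empty set of links. There are $O(1)$ ways to say which triples of $I$ they correspond to. Fix one, and let $S_t$ be the set of vertices which appear in a chosen triple with last entry $t+1$. There are at most $2e(\bar F[S_t])$ such triples, and $A$ prescribes the $t$-th letter of each vertex of $S_t$. The contribution to $\E[\partial_A P]$ is therefore at most
$$
  \prod_{t \colon S_t \ne \emptyset} m^{-(|S_t|-1)} \pi^{-2e(\bar F[S_t])}.
$$
If $2 \le |S_t| \le 2T$, then $2e(\bar F[S_t]) \le \Delta(|S_t|-1)$, and the factor is at most $m^{-1/T}$. If $|S_t| > 2T$, then it is at most $m^{1-|S_t|/T} \le m^{-1}$. Thus $\E[\partial_A P] = O(m^{-1/T})$. The polynomial $P$ depends only on $x$ and on the isomorphism type of a ball of bounded radius. By Theorem \ref{thm:kimvu} with $\lambda = \log^2 m$, with high probability all $O(N)$ possible polynomials satisfy
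\begin{equation} \label{eq:poly}
  P = 1 \pm m^{-1/(3T)}.
\end{equation}
This proves \ref{G:uniform}.

\paragraph{The set $E_0$.} For an edge $uv$ of $\bar F$, the distribution of $\psi(uv)$ depends only on the isomorphism type of the ball of radius $T$ around $uv$. So there are $O(1)$ such distributions, over all $F$. Put into $E_0$ every edge which has probability more than $N^{-1.998}/p$ under one of them. Also put into $E_0$ the images of all edges under proper homomorphisms of graphs $J$ with maximum degree at most $\Delta$, $v(J) \le L$, and $d(J) \le \Delta$. By \eqref{eq:count} and $p \ge N^{-2/3}$,
$$
  |E_0| = O(N^{1.998}p + NK^L) = O(N^{1.998}p).
$$
Now \ref{G:edges} follows from the definition of $E_0$ and \eqref{eq:small_sets}. Property \ref{G:cliques} follows from \eqref{eq:count} and \eqref{eq:edge_cliques}, where for the smaller cliques we use $Np^j \ge N^{1-2/D} \ge N^{1/3}$ for $j \le r-1$.

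Finally, let $J$ be as in \ref{G:dense}, and suppose it meets $j$ parts. Then $\Delta(v(J)-1) \le 2e(J) \le \Delta(j-1)$ by Lemma \ref{lemma:contract}, so the vertices of $J$ lie in different parts. These parts are pairwise close, so $\psi$ is proper on $J$, and \ref{G:dense} follows.
\end{proof}

\section{Universal hypergraphs}

The upper bounds in Theorem \ref{thm:main} are the cases $\theta = \theta_D$ and $\theta = 1$ of the following result.

\begin{theorem} \label{thm:general}
Let $\theta \in (0,1]$ and $\beta = e(1-\theta)^{(1-\theta)/\theta}$, where $\beta = e$ if $\theta = 1$. There is an $\cH^{(r)}(D,n)$-universal $r$-graph with $(1+o(1))n/\theta$ vertices and at most
$$
  (1+o(1)) \frac{(\beta\theta^{1-D})^{r/D}}{r!}\, n^{r-r/D}
$$
edges. If $\theta = 1$, it can be taken to have exactly $n$ vertices.
\end{theorem}

We use a standard consequence of H\"older's inequality (see \cite{janson04}). If $X$ is a sum of indicator variables which can be split into $\chi$ classes of mutually independent ones, then
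\begin{equation} \label{eq:chernoff}
  \E[e^{tX}] \le \exp\bigl( (e^{t\chi}-1)\E[X]/\chi \bigr) \qquad \text{for all real } t.
\end{equation}
In particular, Chernoff's bounds hold for $X$ with the exponent divided by $\chi$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $\eps \in (0,1)$. It suffices to bound the number of edges with $1 + O_r(\eps)$ in place of $1+o(1)$. Let $\alpha = 10^{-4}/r$. Choose $L$ large in terms of $r$, $D$, and $\eps$, and then choose $T$ large. Apply Lemma \ref{lemma:layered} with $m = \lfloor n^{(1-\alpha)/T} \rfloor$, and put
$$
  s = \frac{n}{\theta N}, \qquad b = \bigl\lceil s^{1/(4\Delta^2)} \bigr\rceil, \qquad \delta = \log^{-3r} n, \qquad q_0 = \Bigl( \frac{e^{3\eps}\beta}{Ks} \Bigr)^{2/\Delta}, \qquad q = e^\eps q_0.
$$
Here $s = n^{\alpha+o(1)}$ and $K \le n^{2/T}$, so we may assume $K^L \le s^{1/(6\Delta)}$. Our target number of edges is
$$
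  M = \frac{(Ns)^r (pq)^{\binom r2}}{r!} = (1+O_r(\eps)) \frac{(\beta\theta^{1-D})^{r/D}}{r!}\, n^{r-r/D}.
$$

\paragraph{Construction.} Replace each $x \in V(G)$ by a \emph{cell} $V_x$. It consists of $\lceil \log^5 n \rceil$ \emph{jokers} and of $b$ \emph{bins} $V_{x,1}, \ldots, V_{x,b}$, each an ordered set of $\lceil (1+2\delta)s/b \rceil$ \emph{ordinary} vertices. For every pair of ordinary vertices toss a \emph{red coin}, which succeeds with probability $q$. If their bins have the same index in $[b]$, also toss a \emph{blue coin}, which succeeds with probability $qb/\log n \in [q,1)$. All coins are independent. The blue coins add few edges, but they make short cycles cheaper to embed, and this will pay for the symmetries counted in \ref{C:aut}.

An $r$-set $h$ is an edge of $\Gamma$ if $\{x \colon h \cap V_x \ne \emptyset\}$ is a clique of $G$ and one of the following holds:
\begin{enumerate}[(a)]
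  \item \label{edge:free} this clique has fewer than $r$ vertices or contains an edge of $E_0$;
  \item \label{edge:coins} the pairs of ordinary vertices of $h$ whose red coin fails form a matching, and each of them has a successful blue coin.
\end{enumerate}

By \ref{G:cliques} and $q^{-\binom r2} \le (Ks)^{r/D} \le n^{0.0001}$, there are at most $n^{-\Omega(1)}M$ edges of type \ref{edge:free}. Now fix an $r$-clique of $G$. Prescribing a pair of the matching in \ref{edge:coins} divides the number of candidates $h$ by $b$ and multiplies the probability bound by $b/\log n$. So the expected number of edges of type \ref{edge:coins} over this clique which contain exactly $j$ jokers is at most
$$
  (1+o(1)) \binom rj \log^{5j}(n)\, s^{r-j} q^{\binom{r-j}{2}}.
$$
As $q^{-(r-1)} \le (Ks)^{2/3}$, for $j \ge 1$ this is at most $n^{-\Omega(1)}s^r q^{\binom r2}$. Hence $\E[e(\Gamma)] \le (1+o(1))M$, and $e(\Gamma) \le (1+\eps)M$ with probability bounded away from zero. We show that $\Gamma$ is universal with high probability.

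\paragraph{A random placement.} Fix $H \in \cH^{(r)}(D,n)$ with shadow $F$. Take $F'$ and $\psi$ from Lemma \ref{lemma:layered}, and $\cC$ from Lemma \ref{lemma:cycles} applied with $\eps/4$. Fix an independent set $Z$ of $F$ of size $\lceil N\log^3 n \rceil$. Let $Z^+$ consist of $Z$ and its neighbours in $F$, and put $F_0 = F' - Z^+$.

Independently of $\psi$, choose $\tau \colon V(F) \to [b]$ uniformly among the functions which are constant on each cycle of $\cC$. Let $\cE$ be the event that the following hold:
\begin{enumerate}[(E1)]
  \item \label{E:bins} For all $x$ and $i$, the number $\lambda_{x,i}$ of vertices $v \in V(F_0)$ with $(\psi(v),\tau(v)) = (x,i)$ is $(1 \pm \delta)\theta s/b$.
  \item \label{E:reserve} Each $x \in V(G)$ is the image under $\psi$ of at least $\frac12\log^3 n$ vertices of $Z$ and at most $\log^4 n$ vertices of $Z^+$.
  \item \label{E:sparse} For each $Y \subseteq V(G)$ with $|Y| \le N^{0.92}$, at most $|Y|\lceil \log^2 n \rceil$ edges of $F_0$ are mapped by $\psi$ into $E(G[Y]) \setminus E_0$.
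\end{enumerate}
The first two hold with high probability by \ref{G:local}, \ref{G:uniform}, and \eqref{eq:chernoff}, with $\chi = O(\sqrt{\log n})$ and $\chi = O(1)$, respectively. The count in \ref{E:sparse} has expectation at most $|Y|$ by \ref{G:edges}. By \eqref{eq:chernoff} with $t = 1$, it is too large with probability at most $e^{O(|Y|) - |Y|\log^2 n}$, which allows a union bound over $Y$. Thus $\Pr[\cE] \ge 1/2$.

Condition on $\cE$. Independently for all $x$ and $i$, map the $\lambda_{x,i}$ vertices from \ref{E:bins} by a uniformly random injection to the first $\lceil \lambda_{x,i}/\theta \rceil$ vertices of $V_{x,i}$. This defines a random injection $\phi \colon V(F_0) \to V(\Gamma)$. The function $\log(1-y)$ is decreasing, and its average over $[0,\theta]$ is $-\log\beta$. So, given $\psi$ and $\tau$, any $j$ of the $\lambda = \lambda_{x,i}$ vertices take prescribed values with probability at most
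\begin{equation} \label{eq:injection}
  \prod_{a=0}^{j-1} \frac{1}{\lambda/\theta - a} \le \Bigl( \frac{\beta\theta}{\lambda} \Bigr)^j \le \Bigl( (1+o(1))\frac{\beta b}{s} \Bigr)^j.
\end{equation}

To each $uv \in E(F_0)$ with $\psi(uv) \notin E_0$ assign a coin of the pair $\phi(uv)$: the blue one if $uv$ is an edge of a cycle of $\cC$, and the red one otherwise. Let $S(\phi)$ be the set of assigned coins, and let $q_x$ denote the success probability of a coin $x$.

\begin{claim} \label{claim:overlap}
For every possible outcome $(\psi',\tau',\phi')$, we have
$$
  \E\Bigl[ \prod_{x \in S(\phi) \cap S(\phi')} \frac{e^\eps}{q_x} \Bigr] \le e^{n^{3/4}}.
$$
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:overlap}]
Consider pairs $(J,\sigma)$, where $J \subseteq F_0$ is a connected subgraph with at least one edge, and $\sigma \colon J \to F_0$ is an injective homomorphism such that $\psi' \circ \sigma$ maps no edge into $E_0$. Such a pair is a \emph{large piece} if $v(J) > L$, and a \emph{small piece} if $v(J) \le L$ and $d(J) > \Delta$. A piece \emph{occurs} if $\phi = \phi' \circ \sigma$ on $V(J)$. It is \emph{compatible} if $\psi = \psi' \circ \sigma$ on $V(J)$. We write $v,c,d$ for $v(J),c(J),d(J)$, and $v^*,e^*$ for the numbers of vertices and edges of $J$ which belong to cycles of $\cC$.

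Take the graph formed by the edges of $F_0$ whose coins under $\phi$ lie in $S(\phi')$. By \ref{G:dense}, its components, with $\sigma = (\phi')^{-1} \circ \phi$, are occurring pieces. So the product in the claim is at most
$$
  \sum_{\mathcal{P}} \mathbf{1}[\text{all pieces of } \mathcal{P} \text{ occur}] \prod_{(J,\sigma) \in \mathcal{P}} q_0^{-e(J)} \Bigl( \frac{\log n}{b} \Bigr)^{e^*},
$$
where $\mathcal{P}$ ranges over all families of pieces whose graphs $J$ are vertex-disjoint.

At the cost of a factor of $2$, replace the conditioning on $\cE$ by the indicator of $\cE$. We first average over $\tau$ and the injections, keeping $\psi$ fixed. A piece can occur only if it is compatible. Its occurrence prescribes $\tau$ on $v - v^*$ vertices outside the cycles and on $c$ whole cycles, and these are disjoint for different pieces of $\mathcal{P}$. Using also \eqref{eq:injection}, we see that a compatible piece contributes a factor of at most
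$$
  b^{-(v-v^*+c)} \Bigl( (1+o(1))\frac{\beta b}{s} \Bigr)^{v} \Bigl( \frac{Ks}{e^{3\eps}\beta} \Bigr)^{v-d/\Delta} \Bigl( \frac{\log n}{b} \Bigr)^{e^*}.
$$
Counting the cycle edges missing at the vertices of $J$ gives $2(v^*-e^*) \le d$. By \ref{C:meet} we have $e^* \le (c+d)\sqrt{\log n}$, so $(\log n)^{e^*} \le b^{(c+d)/2}$. The factor is therefore at most
$$
  w(J) = (e^{-2\eps}K)^v \, (bs^{-1/\Delta})^d \, b^{-c/2}.
$$

\emph{Small pieces.} For these, $w(J) \le K^L(bs^{-1/\Delta})^{\Delta+1} = O(s^{-1-1/(2\Delta)})$. Let $Q$ be the set of edges of $F_0$ which $\psi$ maps into $\psi'(E(F_0)) \setminus E_0$. A compatible small piece contains an edge of $Q$. Given this edge, there are $O(1)$ choices for $J$. There are then $O(s)$ choices for the image of one vertex under $\sigma$, since its value under $\psi'$ is known, and $O(1)$ choices for the rest of $\sigma$. Hence the sum of $\prod w(J)$ over all families of compatible small pieces is at most $e^{\zeta|Q|}$, for some $\zeta = o(1)$. By \ref{G:edges} we have $\E|Q| \le (\Delta n)^2N^{-1.3} \le n^{0.71}$, so \ref{G:local} and \eqref{eq:chernoff} give $\E[e^{\zeta|Q|}] \le e^{n^{0.71}}$.

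\emph{Large pieces.} Fix a family of vertex-disjoint large pieces, and let $U$ be the union of their vertex sets. Only $O(|U|)$ edges of $F_0$ meet $U$ or its neighbourhood in $\Lambda$, and the images of the remaining edges are jointly independent of $\psi|_U$. Each piece has at least $v-d$ vertices of degree $\Delta$. By \ref{G:entropy},
$$
  \E\bigl[ \mathbf{1}[\text{all these pieces are compatible}] \, e^{\zeta|Q|} \bigr] \le e^{n^{0.71}} \prod_{(J,\sigma)} (1+o(1))^v K^{d-v}.
$$
Since $Kb^{3/2} \le s^{1/\Delta}$, we have $(1+o(1))^vK^{d-v}w(J) \le e^{-\eps v}b^{-(c+d)/2}$. Summing over all families, the expectation in the claim is at most $2\exp(n^{0.71} + \Sigma)$, where
$$
  \Sigma = \sum_{(J,\sigma) \text{ large}} e^{-\eps v} b^{-(c+d)/2}.
$$

It remains to count the pieces with given $v$ and $\iota = c+d$. Explore $J$ from one of its vertices, asking for each edge of $F$ at a discovered vertex whether it belongs to $J$. There are at most $\Delta v$ questions and at most $d \le \iota$ negative answers. With $y = \eps/(4\Delta)$, the number of choices for $J$ is thus at most
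$$
  n \sum_{i \le \iota} \binom{\Delta v}{i} \le n y^{-\iota}(1+y)^{\Delta v} \le n y^{-\iota} e^{\eps v/4}.
$$
By \ref{C:aut}, there are at most $ne^{\eps v/4}C^\iota$ choices for $\sigma$. Therefore
$$
  \Sigma \le n^2 \sum_{v,\iota} e^{-\eps v/2} b^{-\iota/3}.
$$
By \ref{C:medium}, we need only sum over pairs with $v > \log^2 n$ or $\iota \ge L/(C\log L)$. As $b = n^{\alpha/(4\Delta^2)+o(1)}$, for large enough $L$ we get $\Sigma = o(1)$.
\end{proof}

\paragraph{Universality.} The distribution of $S(\phi)$ does not depend on the outcomes of the coins. Apply Lemma \ref{lemma:tail} to it, with $W$ the set of successful coins, $k = \Delta n$, $R = n^{3/4}$, and $\ell = n^{0.9}$. Except with probability $2n^{\Delta n}e^{-\eps n^{1.05}/8}$, there is an outcome $(\psi,\tau,\phi)$ for which fewer than $n^{0.9}$ coins of $S(\phi)$ fail. There are $n^{O(n)}$ choices for $H$, so with high probability this holds for all of them.

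Fix $H$ and such an outcome, and call an edge of $F_0$ \emph{bad} if it is assigned a coin which fails. The bad edges touch at most $2n^{0.9} \le N^{0.92}$ cells. By \ref{E:sparse} and Hall's theorem, we can select one end of each bad edge so that at most $\lceil \log^2 n \rceil$ vertices are selected in each cell. Move the selected vertices to jokers, fill the vacated places with vertices of $Z$, and put the rest of $Z^+$ on jokers. By \ref{E:reserve}, this can be done injectively and with every vertex $v$ placed in the cell $V_{\psi(v)}$.

We check that this is an embedding. Let $h \in E(H)$. Then $\psi(h)$ is a clique of $G$, and we may assume that \ref{edge:free} does not apply. Suppose two vertices $u,v \in h$ are both placed on ordinary vertices. Neither belongs to $Z$, as all neighbours of $Z$ are on jokers. So $uv \in E(F_0)$ and neither end was moved, which means that the coin assigned to $uv$ succeeded. By \ref{C:matching}, the pairs in $h$ which were assigned blue coins form a matching. Hence \ref{edge:coins} holds.

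\paragraph{Exactly $n$ vertices.} Let $\theta = 1$. We remove the spare vertices with an auxiliary bipartite graph, in the spirit of \cite{ackrrs01} and of Montgomery's robustly matchable graphs \cite{montgomery19}. Our embeddings always cover the first $\lfloor (1-\delta)s/b \rfloor$ vertices of each bin. Let $V_1$ consist of the first $\lfloor (1-4\delta)s/b \rfloor$ vertices of each bin, let $X = V(\Gamma) \setminus V_1$, and put $n' = n - |V_1| = (4+o(1))\delta n$. Then $|X| \le 2n'$, and there is a set $X_0 \subseteq X$ of size at least $n'/2$ which is always covered. The earlier count shows that the expected number of edges of $\Gamma$ meeting $X$ is $O(\delta M)$, so we may also assume that there are at most $\delta M\log n$ of them.

Let $X'$ be a set of $n'$ new vertices, and join each pair in $X \times X'$ independently with probability $\log^2(n)/n'$. With high probability, all vertices of $X$ have degree at most $2\log^2 n$. We claim that, with high probability, every $n'$-set $X_1$ with $X_0 \subseteq X_1 \subseteq X$ has a perfect matching to $X'$. Otherwise there are non-empty $A \subseteq X_1$ and $A' \subseteq X'$ with no edge between them and $|A| + |A'| > n'$.
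\begin{itemize}
  \item If $a = |A| \le n'/4$, then $|X' \setminus A'| < a$. There are at most $n^{2a}$ such pairs $(A,A')$, and each spans no edge with probability at most $e^{-a\log^2(n)/4}$.
  \item If $a = |A'| \le n'/4$, then $|X_0 \setminus A| < a$, and the same bounds hold for the pairs $(A \cap X_0, A')$.
  \item There are $2^{O(n')}$ remaining pairs, and each spans no edge with probability $e^{-\Omega(n'\log^2 n)}$.
\end{itemize}
A union bound proves the claim.

Now replace each edge of $\Gamma$ by all $r$-subsets of $V_1 \cup X'$ obtained by substituting, for each of its vertices in $X$, a neighbour in $X'$. The new $r$-graph has $n$ vertices and at most $(2\log^2 n)^r\delta M\log n = o(M)$ additional edges. Composing each of our embeddings with a perfect matching shows that it is universal.
\end{proof}

\section{Lower bound} \label{sec:lower}

The usual counting argument treats every set of $Dn/r$ edges of $\Gamma$ as a potential regular subgraph. To get the right constant, we show that only an exponentially small proportion of these sets are regular, whatever $\Gamma$ is. Let
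$$
  z = \min_{\lambda > 0} \frac{D!\,(e^\lambda - 1)}{\lambda^D} \qquad \text{and} \qquad z^* = \min_{\lambda > 0} \frac{D!\,e^\lambda}{\lambda^D}.
$$
The minima are attained at $\lambda = D\theta_D$ and $\lambda = D$, respectively, which gives
\begin{equation} \label{eq:z}
  z \cdot \frac{D^De^{1-D}}{D!} = \gamma_D \qquad \text{and} \qquad z^* \cdot \frac{D^De^{1-D}}{D!} = e.
\end{equation}

\begin{lemma} \label{lemma:regular}
Let $r \mid n$ and $k = Dn/r$, and let $\Gamma$ be an $r$-graph with $M \ge n^{r-1}\log^{2r} n$ edges. Let $P$ be the probability that $k$ independent, uniformly random edges $f_1, \ldots, f_k$ of $\Gamma$ cover some $n$ vertices exactly $D$ times each. Then $P \le (z - o(1))^{-n}$. If $v(\Gamma) \le n+r$, then $P \le (z^* - o(1))^{-n}$.
\end{lemma}
\begin{proof}
Fix small $\delta, \eta > 0$ and a linear order on $V(\Gamma)$. For an edge $f$ and a vertex $x$, let $h_x(f)$ be the probability that a random edge contains $x$, given that it agrees with $f$ on the vertices before $x$. Call $f$ \emph{exceptional} if $h_x(f) > \delta$ for some $x \in f$. Call a vertex \emph{light} if a random edge contains it with probability at most $1/(n\log n)$. At most $rn\log n$ vertices are not light.

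We first show that only $o(M)$ exceptional edges have no light vertex. Let $f = \{x_1 < \dots < x_r\}$ be a random edge, and let $\nu$ be the distribution of $x_j$ given $x_1, \ldots, x_{j-1}$. Then $h_{x_j}(f) = \nu(x_j)/\nu(\{y \colon y \ge x_j\})$. If this exceeds $\delta$, then the denominator is less than $1/(\delta\log n)$ or the numerator exceeds $1/\log n$. The former has probability at most $1/(\delta\log n)$. The latter leaves at most $\log n$ choices for $x_j$ given the earlier vertices, so it holds for at most $(rn\log n)^{r-1}\log n = o(M)$ edges without light vertices.

Given $f_1, \ldots, f_{i-1}$, the edge $f_i$ shares a light vertex with one of them with probability at most $rk/(n\log n) = o(1)$. Thus, except with probability $2^k o(1)^{\eta n} = e^{-\omega(n)}$, at most $\eta n$ of the $f_i$ share a light vertex with an earlier edge or are exceptional without light vertices. Let $\mathcal{R}$ be the event that this holds and some $n$ vertices are covered exactly $D$ times each. On $\mathcal{R}$, at most $r\eta n$ light vertices are covered. So at most $(Dr+1)\eta n$ of the $f_i$ are exceptional, and they cover $O(\eta n)$ vertices.

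Now reveal, for each vertex $x$ in order, which of the $f_i$ contain it. Let $Y_x$ be the number of $i$ with $x \in f_i$ and $h_x(f_i) \le \delta$. Given the past, $Y_x$ is a sum of independent Bernoulli variables with means at most $\delta$. If these means add up to $\lambda$, then $Y_x = j$ with conditional probability at most $e^{-\lambda}(\lambda/(1-\delta))^j/j!$. Define
$$
  g(0) = 1, \qquad g(1) = \dots = g(D-1) = \delta(1-\delta)^D, \qquad g(D) = (1-\delta)^{D+1}z,
$$
and $g(j) = 0$ for $j > D$. By the definition of $z$, the conditional expectation of $g(Y_x)$ is at most
$$
  e^{-\lambda}\Bigl( 1 + \delta(e^\lambda-1) + (1-\delta)z\frac{\lambda^D}{D!} \Bigr) \le 1.
$$
Hence $\E[\prod_x g(Y_x)] \le 1$. On $\mathcal{R}$ this product is at least $g(D)^n(g(1)/g(D))^{O(\eta n)}$. The first bound follows from Markov's inequality, letting $n \to \infty$, then $\eta \to 0$, and then $\delta \to 0$.

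For the second bound, replace $z$ by $z^*$ and set $g(0) = g(1)$. The conditional expectation is now at most $e^{-\lambda}(\delta e^\lambda + (1-\delta)z^*\lambda^D/D!) \le 1$. At most $r$ vertices are uncovered on $\mathcal{R}$, so the rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
Let $\Gamma$ be universal, with $M$ edges. Decreasing $n$ by less than $r$, we may assume that $r \mid n$, and in the spanning case that $v(\Gamma) \le n+r$. Let $k$ and $P$ be as in Lemma \ref{lemma:regular}. The configuration model yields a simple hypergraph with probability bounded away from zero \cite{cfmr96}, so there are $\Omega\bigl((Dn)!/(k!\,r!^kD!^n)\bigr)$ labelled $D$-regular $r$-graphs on $n$ vertices. Each isomorphism class has at most $n!$ members and appears in $\Gamma$. Therefore
$$
  \frac{M^kP}{k!} = \Omega\Bigl( \frac{(Dn)!}{k!\,r!^k\,D!^n\,n!} \Bigr).
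$$
Taking $n$-th roots gives
\begin{equation} \label{eq:lower}
  (r!\,M)^{D/r} \ge (1-o(1))\, P^{-1/n}\, \frac{D^De^{1-D}}{D!}\, n^{D-1}.
\end{equation}
As $P \le 1$, we have $M = \Omega(n^{r-r/D})$. For $D > r$ this allows us to apply Lemma \ref{lemma:regular}, and both lower bounds follow from \eqref{eq:z} and \eqref{eq:lower}.
\end{proof}

\section{Concluding remarks}

\paragraph{Small degrees.} For $3 \le D \le r$, inequality \eqref{eq:lower} with $P \le 1$ shows that our upper bounds are tight up to a factor of $(z^*)^{r/D} \le (e\sqrt D)^{r/D}$. In this range a universal $r$-graph can have $O(n^{r-1})$ edges. One vertex of an edge may then nearly determine another, and the proof of Lemma \ref{lemma:regular} breaks down. We do not know whether such correlations can be used to improve the constant. The constant for $D = 2$ also remains open, since there the edges at jokers are no longer negligible.

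\paragraph{Explicit constructions.} The hosts and the embeddings in \cite{ac08,chl26} can be found in deterministic polynomial time. Lemma \ref{lemma:tail} gives no efficient way of finding an embedding. It would be interesting to know whether the constants in Theorem \ref{thm:main} can be attained algorithmically.

\end{document}
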